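\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Type}{\op{Type}}
\newcommand{\Kind}{\op{Kind}}
\newcommand{\obj}{\vdash_{\mathrm o}}
\newcommand{\ty}{\ \mathrm{type}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dec}[1]{\lfloor #1\rfloor}
\newcommand{\val}{\operatorname{val}}
\newcommand{\WF}{\mathrm{WF}}

\title{Conservativity of second-order theories\\ in the calculus of constructions modulo rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logics are embedded in the $\lambda\Pi$ calculus modulo rewriting by identifying their function spaces with those of the framework. Such embeddings are known to be conservative for functional pure type systems. We prove conservativity for every second-order theory, and for a much stronger framework, the calculus of constructions modulo rewriting. The proof assumes neither termination, nor confluence, nor subject reduction. It follows that polymorphism can be added conservatively to the $\lambda\Pi$ calculus modulo any theory, and that embeddings of the calculus of inductive constructions with internal universe levels and explicit lifts are conservative. We also show that translating proofs back can require a non-elementary increase in size.
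\end{abstract}

\section{Introduction}

The \emph{$\lambda\Pi$ calculus modulo rewriting} is the logical framework behind the proof checker Dedukti. A logic is represented in it by constants and rewrite rules. Most representations are \emph{shallow}: a rule identifies each function space of the logic with a dependent product of the framework, so that abstraction, application and $\beta$-reduction are inherited. Cousineau and Dowek \cite{CD} defined such an embedding for functional pure type systems. Embeddings have since been given for the calculus of inductive constructions (CIC) \cite{BB,AssafThesis} and for the type theory of Lean \cite{BV}. The framework has function spaces that the logic lacks, so it has more proofs. An embedding is \emph{conservative} when these proofs establish no new statement of the logic.

\paragraph*{Conservativity beyond pure type systems}

Cousineau and Dowek proved conservativity under a termination hypothesis. Assaf \cite{Assaf} removed that hypothesis by translating the framework into a completion of the pure type system and applying Tait's method there. He left other embeddings, and CIC in particular, for future work. Felicissimo \cite{Fel} later obtained adequate encodings by giving up the identification of function spaces. For impredicative and cumulative universes, Felicissimo and Winterhalter \cite{FW} gave a confluent encoding and proved a restricted form of conservativity.

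Embeddings of actual proof assistants are hard to analyze through their rewrite systems. The equations of cumulativity are difficult to make confluent, and the logic itself may fail to normalize \cite{AC}. The framework may also be stronger than $\lambda\Pi$, since rewrite rules are now available in impredicative type theories \cite{Rew}.

\begin{example}
The embedding of higher-order logic declares a type $u_{\op{Prop}}$ of propositions. Write $\wp X$ for $X\to u_{\op{Prop}}$. If the framework is polymorphic, then
\[
\mathcal U=\Pi X{:}\Type.\,(\wp\wp X\to X)\to\wp\wp X
\]
is a type. It is the paradoxical universe of Hurkens \cite{Hurkens}, and his maps between $\mathcal U$ and $\wp\wp\mathcal U$ are well-typed. No proposition quantifies over $\mathcal U$, but the framework does, and it does so impredicatively. Can this be used to prove a new proposition?
\end{example}

\paragraph*{Small types vs large types}

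We show that it cannot, for a reason that does not depend on the logic. We call \emph{small} the types that belong to the logic. A theory is \emph{second-order} when each of its constants is an inference rule whose premises bind variables of small types. Such a theory determines an \emph{object calculus}, which has these rules, the small function spaces, and nothing else. Theorem~\ref{thm:main} states that in a small context, every term of small type of the calculus of constructions modulo rewriting is convertible to a term of the object calculus.

The proof interprets types by candidates, but allows a small type only one candidate: the terms that the object calculus can represent. The equations of the theory then hold in the interpretation whatever their behavior as rewrite rules. Since the interpretation never looks inside a small type, the logic is free to be non-normalizing.

Candidates are due to Girard \cite{Girard}, and their indexing by contexts to Coquand and Gallier \cite{CG}. Taking the terms of the logic as the base case of a reducibility predicate is Assaf's idea \cite{Assaf}. Second-order presentations of type theories are studied by Uemura \cite{Uemura}. Presheaf and gluing arguments give related conservativity results for predicative frameworks with typed equality \cite{GS,ACKS,Kovacs}. Our theorem differs from these in treating an impredicative framework, untyped conversion, and function spaces that are shared with the framework.

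\paragraph*{Outline}

Section~\ref{sec:framework} presents the framework, and Section~\ref{sec:theories} defines second-order theories. Section~\ref{sec:cons} proves the main theorem. Section~\ref{sec:app} applies it to polymorphism, to pure type systems and to CIC. Section~\ref{sec:size} gives the lower bound on the size of proofs, and Section~\ref{sec:concl} discusses what remains open.

\section{The calculus of constructions modulo rewriting}\label{sec:framework}

As in \cite{HHP}, we separate objects, families and kinds in the syntax.

\begin{definition}[Terms]
\emph{Skeletons} are given by $k::=\op t\mid\op o\to k\mid k\to k$. There are object variables $x$, infinitely many family variables $X$ of each skeleton, object constants $c$, and family constants $a$ with skeletons of the form $\op o\to\dots\to\op o\to\op t$. Terms are given by
\[
\begin{array}{lrcl}
\text{(objects)}&M,N&::=&x\mid c\mid\lambda x{:}A.M\mid\lambda X{:}K.M\mid M\,N\mid M\,S\\
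\text{(families)}&S,A,B&::=&X\mid a\mid\Pi x{:}A.B\mid\Pi X{:}K.B\\
&&\mid&\lambda x{:}A.S\mid\lambda X{:}K.S\mid S\,M\mid S\,S\\
\text{(kinds)}&K&::=&\Type\mid\Pi x{:}A.K\mid\Pi X{:}K.K
\end{array}
\]
The skeleton of a kind is obtained by reading $\Type$ as $\op t$, products as arrows, and the domain of an object variable as $\op o$. A variable $X$ is only declared with a kind of its own skeleton. Families must be simply typed by skeletons, every object counting as an argument of skeleton $\op o$. A \emph{type} is a family of skeleton $\op t$. Products are types, and $A,B$ range over types. A type $a\,M_1\cdots M_n$ is \emph{atomic}.
\end{definition}

Substitutions and $\beta$-redexes respect categories and skeletons. Terms are not assumed to be well-typed unless we say so.

\begin{definition}[Theory]
A \emph{theory} $(\Sigma,R)$ assigns to each constant $h$ a closed type or kind $T_h$ of the appropriate form, and has a set $R$ of equations. An equation relates two objects, or an atomic type and a type, and has no free family variable. \emph{Conversion} $\equiv$ is the least congruence closed under substitution that contains $\beta$ and $R$.
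\end{definition}

The system $\lambda C/(\Sigma,R)$ is defined in Figure~\ref{fig:rules}. There $s,s'$ range over $\{\Type,\Kind\}$, $v$ over variables, and $T,U,e,e'$ over terms. Forbidding binders on family variables gives $\lambda\Pi/(\Sigma,R)$.

\begin{figure}[h]
\begin{mathpar}
\inferrule[Empty]{ }{\WF(\cdot)}

\inferrule[Declaration]{\Gamma\vdash T:s\\ v\notin\Gamma}{\WF(\Gamma,v:T)}

\inferrule[Sort]{\WF(\Gamma)}{\Gamma\vdash\Type:\Kind}

\inferrule[Variable]{\WF(\Gamma)\\(v:T)\in\Gamma}{\Gamma\vdash v:T}

\inferrule[Constant]{\WF(\Gamma)\\ \vdash T_h:s}{\Gamma\vdash h:T_h}

\inferrule[Product]{\Gamma\vdash T:s\\ \Gamma,v:T\vdash U:s'}{\Gamma\vdash\Pi v{:}T.U:s'}

\inferrule[Abstraction]{\Gamma\vdash\Pi v{:}T.U:s\\ \Gamma,v:T\vdash e:U}{\Gamma\vdash\lambda v{:}T.e:\Pi v{:}T.U}

\inferrule[Application]{\Gamma\vdash\Pi v{:}T.U:s\\ \Gamma\vdash e:\Pi v{:}T.U\\ \Gamma\vdash e':T}{\Gamma\vdash e\,e':U[e'/v]}

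\inferrule[Conversion]{\Gamma\vdash e:T\\ \Gamma\vdash U:s\\ T\equiv U}{\Gamma\vdash e:U}
\end{mathpar}
\caption{Typing rules of $\lambda C/(\Sigma,R)$}\label{fig:rules}
\end{figure}

The usual inductions give weakening, substitution, context conversion and correctness of types. The last of these shows that the first premise of \textsc{Application} is redundant.

When $R$ is a confluent and type-preserving rewrite system, we obtain the same judgments as with a single syntactic category. Indeed, a conversion between well-typed terms then goes through well-typed reducts, and these belong to our grammar up to renaming.

\section{Second-order theories}\label{sec:theories}

\begin{definition}[Small types]\label{def:small}
A \emph{class of small types} for a theory is a class of types such that:
\begin{enumerate}
\item atomic types are small;
\item the class is closed under $\equiv$ and under substitution of objects;
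\item if $\Pi x{:}A.B$ is small, then so are $A$ and $B$;
\item no type $\Pi X{:}K.B$ is small.
\end{enumerate}
\end{definition}

We give two ways of finding such a class.

\begin{lemma}
Suppose that $R$, oriented from left to right, is confluent together with $\beta$, and that each rule on types rewrites an atomic type to an atomic type or to a product of two atomic types. Then the types convertible to an atomic type form a class of small types.
\end{lemma}
\begin{proof}
Conditions 1 and 2 are clear. If a product is convertible to an atomic type $P$, the two have a common reduct, which is a product over a variable of the same category. The first non-atomic term in the reduction of $P$ is $\Pi x{:}P_1.P_2$ with $P_1,P_2$ atomic, and all later steps take place inside these two components. Conditions 3 and 4 follow.
\end{proof}

The second way does not mention reduction.

\begin{definition}[Sorting]
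Take a set $V$ with a partial binary operation $\cdot$, and an element $\val(a)\in V$ for each family constant. Let $D_{\op t}=V\cup\{\bot\}$ and $D_{\op o\to k}=D_k$, and let $D_{j\to k}$ be the set of functions from $D_j$ to $D_k$. Evaluate families in these sets as simply typed terms, ignoring object arguments and object abstractions, with
\[
\val(\Pi x{:}A.B)=\val(A)\cdot\val(B),\qquad\val(\Pi X{:}K.B)=\bot.
\]
An undefined result is $\bot$, and free family variables receive fixed values. These data form a \emph{sorting} if the two sides of each equation on types have the same value.
\end{definition}

\begin{lemma}\label{lem:sorting}
Given a sorting, the types $A$ with $\val(A)\neq\bot$ form a class of small types.
\end{lemma}
\begin{proof}
Values do not depend on objects. They are invariant under $\beta$, as in any set-theoretic model of the simply typed $\lambda$ calculus, and under $R$ by assumption. The other conditions hold by definition.
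\end{proof}

\begin{definition}[Second-order theory]\label{def:so}
A \emph{second-order theory} is a theory with a class of small types and, for each constant $h$, a decomposition
\begin{equation}\label{eq:dec}
T_h=\Pi x_1{:}F_1\cdots\Pi x_n{:}F_n.\,Q,\qquad
F_i=\Pi y_1{:}P_{i1}\cdots\Pi y_{m_i}{:}P_{im_i}.\,P_i .
\end{equation}
The types $P_{ij}$ and $P_i$ must be small, $Q$ must be small or equal to $\Type$, and each occurrence of $x_i$ must be applied to at least $m_i$ objects.
\end{definition}

We read $h$ as an operator with $n$ arguments, the $i$-th of which binds $m_i$ variables. The framework also lets $h$ occur with missing arguments, or with arguments that are not abstractions. We regard these occurrences as abbreviations. Let $x_i^\eta=\lambda y_1{:}P_{i1}\cdots\lambda y_{m_i}{:}P_{im_i}.\,x_i\,\vec y$. We write $\approx$ for the conversion obtained by adding to $R$ the equations
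\begin{equation}\label{eq:eta}
c=\lambda\vec x{:}\vec F.\,c\,x_1^\eta\cdots x_n^\eta,\qquad
a\,x_1\cdots x_n=a\,x_1^\eta\cdots x_n^\eta .
\end{equation}
The values of a sorting are invariant under $\approx$.

\begin{definition}[Object calculus]\label{def:obj}
The \emph{object calculus} has judgments $\Delta\obj A\ty$ and $\Delta\obj t:A$. An \emph{object context} is a list of declarations $x:A$ of distinct object variables, each $A$ being a type in the preceding part of the list. The rules are
\begin{mathpar}
\inferrule[Var]{(x:A)\in\Delta}{\Delta\obj x:A}

\inferrule[Prod]{\Delta\obj A\ty\\ \Delta,x:A\obj B\ty\\ \Pi x{:}A.B\approx\text{a small type}}{\Delta\obj\Pi x{:}A.B\ty}

\inferrule[Abs]{\Delta\obj\Pi x{:}A.B\ty\\ \Delta,x:A\obj t:B}{\Delta\obj\lambda x{:}A.t:\Pi x{:}A.B}

\inferrule[App]{\Delta\obj\Pi x{:}A.B\ty\\ \Delta\obj t:\Pi x{:}A.B\\ \Delta\obj u:A}{\Delta\obj t\,u:B[u/x]}

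\inferrule[Conv]{\Delta\obj t:A\\ \Delta\obj B\ty\\ A\approx B}{\Delta\obj t:B}
\end{mathpar}
and the following rule \textsc{Op} for each constant $h$ with decomposition \eqref{eq:dec}. Let $v_i=\lambda y_1{:}A_{i1}\cdots\lambda y_{m_i}{:}A_{im_i}.\,t_i$ and $\theta=[\vec v/\vec x]$. The premises are, for all $i$ and $j$,
\begin{align*}
&\Delta,y_1:A_{i1},\dots,y_{j-1}:A_{i,j-1}\obj A_{ij}\ty,&&A_{ij}\approx P_{ij}\theta,\\
&\Delta,y_1:A_{i1},\dots,y_{m_i}:A_{im_i}\obj t_i:B_i,&&B_i\approx P_i\theta .
\end{align*}
For a family constant, the conclusion is $\Delta\obj h\,\vec v\ty$. For an object constant, there are two more premises $\Delta\obj C\ty$ and $C\approx Q\theta$, and the conclusion is $\Delta\obj h\,\vec v:C$.
\end{definition}

Weakening holds by induction on derivations. The object calculus has no polymorphism, and its operators are always fully applied. As in a pure type system, its conversion is a relation on untyped terms.

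\begin{example}\label{ex:pts}
Let $S=(\mathcal S,\mathcal A,\mathcal R)$ specify a functional pure type system $\lambda S$. The theory of Cousineau and Dowek declares, for $s\in\mathcal S$, $(s_1:s_2)\in\mathcal A$ and $r=(s_1,s_2,s_3)\in\mathcal R$ respectively,
\begin{gather*}
u_s:\Type,\qquad\varepsilon_s:u_s\to\Type,\qquad\dot s_1:u_{s_2},\\
\dot\pi_r:\Pi\alpha{:}u_{s_1}.\,(\varepsilon_{s_1}\alpha\to u_{s_2})\to u_{s_3}.
\end{gather*}
Its equations are
\[
\varepsilon_{s_2}\dot s_1=u_{s_1},\qquad
\varepsilon_{s_3}(\dot\pi_r\,\alpha\,\beta)=\Pi x{:}\varepsilon_{s_1}\alpha.\,\varepsilon_{s_2}(\beta\,x).
\]
It has a sorting with $V=\mathcal S\cup\{\top\}$. Put $s_1\cdot s_2=s_3$ when $(s_1,s_2,s_3)\in\mathcal R$, and $\val(\varepsilon_s)=s$. Put $\val(u_s)=s'$ if $(s:s')\in\mathcal A$, and $\val(u_s)=\top$ if there is no such axiom. The theory is second-order, with $n=2$, $m_1=0$ and $m_2=1$ for $\dot\pi_r$.
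\end{example}

\section{Conservativity}\label{sec:cons}

We fix a second-order theory. We first define the candidates that a type may receive, then interpret families and kinds, and finally show that well-typed terms belong to the interpretations of their types. Below, $\Delta$ ranges over object contexts, and $\Delta'\geq\Delta$ means that $\Delta$ is a prefix of the object context $\Delta'$.

\subsection{Candidates}

A \emph{predicate} is a set of pairs $(\Delta,M)$, with $M$ an object, that is closed under extension of $\Delta$ and under conversion of $M$. For each type $A$ we have the predicate
\[
G_A=\{(\Delta,M)\mid\Delta\obj t:A'\text{ for some }t\approx M\text{ and }A'\approx A\}.
\]
A type $A$ is \emph{admissible in $\Delta$} if either $A$ is not small, or $\Delta\obj A'\ty$ for some $A'\approx A$.

\begin{definition}[Candidates]
The set $\mathcal C(S)$ of \emph{candidates} for a family $S$ is defined by induction on the skeleton of $S$.
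\begin{itemize}
\item For $\op t$, it is $\{G_S\}$ if $S$ is small, and the set of all predicates otherwise.
\item For $\op o\to k$, it is the set of functions $f$ that send each object $N$ to an element of $\mathcal C(S\,N)$ and agree on convertible objects.
\item For $j\to k$, it is the set of functions $f$ that send each pair $(S',g)$, with $S'$ of skeleton $j$ and $g\in\mathcal C(S')$, to an element of $\mathcal C(S\,S')$ and agree on convertible families $S'$.
\end{itemize}
\end{definition}

By induction on skeletons, $\mathcal C(S)$ depends only on the $\equiv$-class of $S$. It is never empty, since it contains the candidate that returns $G_A$ on each full application $A$ of $S$.

\subsection{Interpretation}

An \emph{environment} $\rho$ maps each object variable to an object, and each family variable to a pair $(S,g)$, where $S$ has the skeleton of the variable and $g\in\mathcal C(S)$. We write $e\rho$ for the result of applying the underlying substitution to $e$.

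\begin{definition}[Interpretation]
We define $\sem S_\rho$ and $\sem K_\rho$ by simultaneous induction. For families other than products,
\begin{align*}
\sem X_\rho&=g\quad\text{where }\rho(X)=(S,g),&
\sem a_\rho(N_1)\cdots(N_n)&=G_{a\vec N},\\
\sem{S\,M}_\rho&=\sem S_\rho(M\rho),&
\sem{\lambda x{:}A.S}_\rho(N)&=\sem S_{\rho,x:=N},\\
\sem{S\,S'}_\rho&=\sem S_\rho(S'\rho,\sem{S'}_\rho),&
\sem{\lambda X{:}K.S}_\rho(S',g)&=\sem S_{\rho,X:=(S',g)}.
\end{align*}
If a type $C$ is a product and $C\rho$ is small, then $\sem C_\rho=G_{C\rho}$. Otherwise:
\begin{itemize}
\item $(\Delta,M)\in\sem{\Pi x{:}A.B}_\rho$ if $(\Delta',M\,N)\in\sem B_{\rho,x:=N}$ whenever $\Delta'\geq\Delta$ and $(\Delta',N)\in\sem A_\rho$;
\item $(\Delta,M)\in\sem{\Pi X{:}K.B}_\rho$ if $(\Delta',M\,S)\in\sem B_{\rho,X:=(S,g)}$ whenever $\Delta'\geq\Delta$ and $(\Delta',S,g)\in\sem K_\rho$.
\end{itemize}
A kind is interpreted by a set of triples $(\Delta,S,f)$, where $S$ has the skeleton of the kind and $f\in\mathcal C(S)$:
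\begin{itemize}
\item $(\Delta,S,f)\in\sem\Type_\rho$ if $S$ is admissible in $\Delta$;
\item $(\Delta,S,f)\in\sem{\Pi x{:}A.K}_\rho$ if $(\Delta',S\,N,f(N))\in\sem K_{\rho,x:=N}$ whenever $\Delta'\geq\Delta$ and $(\Delta',N)\in\sem A_\rho$;
\item $(\Delta,S,f)\in\sem{\Pi X{:}K'.K}_\rho$ if $(\Delta',S\,S',f(S',g))\in\sem K_{\rho,X:=(S',g)}$ whenever $\Delta'\geq\Delta$ and $(\Delta',S',g)\in\sem{K'}_\rho$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:wd}
The interpretation is well-defined, and $\sem S_\rho\in\mathcal C(S\rho)$. The set $\sem K_\rho$ is closed under extension of contexts and conversion of families. Both interpretations depend only on the values of $\rho$ on free variables, and are unchanged when the terms in $\rho$ are replaced by convertible ones.
\end{lemma}
\begin{proof}
By simultaneous induction on $S$ and $K$. Terms enter the definition only through $G$, smallness, admissibility, membership in an interpretation, and the arguments of candidates. All of these respect $\equiv$. For a constant we use that atomic types are small. For an abstraction we use that $\mathcal C$ is invariant under $\beta$. For a product whose instance is not small, the quantification over $\Delta'\geq\Delta$ makes the interpretation a predicate.
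\end{proof}

In particular, whatever the syntactic form of a type $A$,
\begin{equation}\label{eq:key}
\sem A_\rho=G_{A\rho}\qquad\text{if $A\rho$ is small.}
\end{equation}

\begin{lemma}\label{lem:subst}
For each family or kind $T$,
\[
\sem{T[N/x]}_\rho=\sem T_{\rho,x:=N\rho},\qquad
\sem{T[S/X]}_\rho=\sem T_{\rho,X:=(S\rho,\sem S_\rho)}.
\]
\end{lemma}
\begin{proof}
By induction on $T$. In the case of a product, the two sides test the same term for smallness.
\end{proof}

\begin{lemma}\label{lem:conv}
If $T\equiv U$, then $\sem T_\rho=\sem U_\rho$.
\end{lemma}
\begin{proof}
It suffices to treat one step, by induction on its position. A $\beta$-step at the root is handled by Lemma~\ref{lem:subst}. For an equation of $R$ at the root, one side is atomic. Hence $T\rho$ and $U\rho$ are convertible small types, and \eqref{eq:key} applies.

A step below the root leaves every term occurring in the definition in its $\equiv$-class. By the induction hypothesis, it also leaves the interpretations of the immediate subfamilies and subkinds unchanged. We conclude by Lemma~\ref{lem:wd}.
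\end{proof}

This lemma holds for all environments and for ill-typed terms. That is why we need no property of $R$ as a rewrite system.

\subsection{Reduction to the object calculus}

The interpretation of a small product does not refer to the interpretations of its components. The next lemma shows that it still behaves as a function space.

\begin{lemma}[Products]\label{lem:prod}
Let $C=\Pi x{:}A.B$. Call $(\Delta',N)$ an \emph{argument} if $\Delta'\geq\Delta$ and $(\Delta',N)\in\sem A_\rho$. Suppose that $A\rho$ is admissible in $\Delta$, and that $B(\rho,x:=N)$ is admissible in $\Delta'$ for each argument $(\Delta',N)$. Then:
\begin{enumerate}
\item $C\rho$ is admissible in $\Delta$.
\item If $(\Delta,M)\in\sem C_\rho$ and $(\Delta,N)\in\sem A_\rho$, then $(\Delta,M\,N)\in\sem B_{\rho,x:=N}$.
\item If $M\approx\lambda x{:}A\rho.M'$ for some $M'$, and $(\Delta',M\,N)\in\sem B_{\rho,x:=N}$ for each argument $(\Delta',N)$, then $(\Delta,M)\in\sem C_\rho$.
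\end{enumerate}
\end{lemma}
\begin{proof}
If $C\rho$ is not small, all three statements hold by definition. Suppose that it is small. Choose $x$ fresh and let $B'=B(\rho,x:=x)$, so that $C\rho=\Pi x{:}A\rho.B'$. By Definition~\ref{def:small}, the types $A\rho$, $B'$ and $B'[N/x]$ are small, and \eqref{eq:key} applies to them.

By admissibility, $\Delta\obj A_0\ty$ for some $A_0\approx A\rho$. Let $\Delta_0=\Delta,x:A_0$. Then $(\Delta_0,x)\in G_{A\rho}$, so this pair is an argument. Hence $\Delta_0\obj B_0\ty$ for some $B_0\approx B'$. Since $\Pi x{:}A_0.B_0\approx C\rho$, rule \textsc{Prod} gives $\Delta\obj\Pi x{:}A_0.B_0\ty$. This proves 1.

For 2, rule \textsc{Conv} gives $t\approx M$ and $u\approx N$ with $\Delta\obj t:\Pi x{:}A_0.B_0$ and $\Delta\obj u:A_0$. Then $\Delta\obj t\,u:B_0[u/x]$, and therefore $(\Delta,M\,N)\in G_{B'[N/x]}$.

For 3, we have $(\Delta_0,M\,x)\in G_{B'}$. By \textsc{Conv}, $\Delta_0\obj t:B_0$ for some $t\approx M\,x$. Rule \textsc{Abs} gives $\Delta\obj\lambda x{:}A_0.t:\Pi x{:}A_0.B_0$. Finally $\lambda x{:}A_0.t\approx\lambda x{:}A\rho.\,M\,x\approx M$ by the hypothesis on $M$.
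\end{proof}

We write $\Delta\models\rho:\Gamma$ if $(\Delta,x\rho)\in\sem A_\rho$ for each $(x:A)\in\Gamma$, and $(\Delta,S,g)\in\sem K_\rho$ for each $(X:K)\in\Gamma$ with $\rho(X)=(S,g)$. This relation is preserved when $\Delta$ is extended.

\begin{lemma}\label{lem:fund}
Suppose that $\Delta\models\rho:\Gamma$.
\begin{enumerate}
\item If $\Gamma\vdash M:A$, then $(\Delta,M\rho)\in\sem A_\rho$.
\item If $\Gamma\vdash S:K$, then $(\Delta,S\rho,\sem S_\rho)\in\sem K_\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the height of the derivation. The cases are given in the Appendix.
\end{proof}

\begin{theorem}[Conservativity]\label{thm:main}
Let $(\Sigma,R)$ be a second-order theory, and suppose that
\[
x_1:A_1,\dots,x_n:A_n\vdash M:A
\]
in $\lambda C/(\Sigma,R)$, with $A_1,\dots,A_n$ and $A$ small. Then there are an object context $\Delta=(x_1:A_1',\dots,x_n:A_n')$ and a derivation of $\Delta\obj t:A'$ such that $A_i'\approx A_i$, $A'\approx A$ and $t\approx M$.
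\end{theorem}
\begin{proof}
Let $\rho$ be an environment whose substitution is the identity, and let $\Gamma_i$ consist of the first $i$ declarations. We construct $\Delta_i$ with $\Delta_i\models\rho:\Gamma_i$, starting from the empty context.

Since $\Gamma_{i-1}\vdash A_i:\Type$, Lemma~\ref{lem:fund} shows that $A_i$ is admissible in $\Delta_{i-1}$. As $A_i$ is small, $\Delta_{i-1}\obj A_i'\ty$ for some $A_i'\approx A_i$. Put $\Delta_i=\Delta_{i-1},x_i:A_i'$. Then $(\Delta_i,x_i)\in G_{A_i}=\sem{A_i}_\rho$, as required.

A last application of Lemma~\ref{lem:fund} gives $(\Delta_n,M)\in\sem A_\rho=G_A$.
\end{proof}

\section{Applications}\label{sec:app}

Theorem~\ref{thm:main} reduces the conservativity of an embedding to a check on the rules of Definition~\ref{def:obj}, taken one at a time.

\subsection{Polymorphism}

\begin{corollary}
Let $(\Sigma,R)$ be any theory whose declarations are well-formed in $\lambda\Pi/(\Sigma,R)$ and whose equations contain no family variable. Let $\Gamma$ declare only object variables, and suppose that $\Gamma\vdash A:\Type$ in $\lambda\Pi/(\Sigma,R)$. If $\Gamma\vdash M:A$ in $\lambda C/(\Sigma,R)$, then $\Gamma\vdash t:A$ in $\lambda\Pi/(\Sigma,R)$ for some $t\equiv M$.
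\end{corollary}
\begin{proof}
Use the sorting with one element and a total operation. Every type without family variables is then small. Take $n=0$ for object constants and all $m_i=0$ for family constants. The equations \eqref{eq:eta} are trivial, so $\approx$ is $\equiv$.

Each rule of the object calculus is now admissible in $\lambda\Pi/(\Sigma,R)$. In particular, \textsc{Op} is an instance of \textsc{Constant} followed by applications and conversions. We conclude by Theorem~\ref{thm:main} and context conversion.
\end{proof}

For $R=\emptyset$ this is known and follows from normalization \cite{Geuvers}.

\subsection{Pure type systems}

Consider the theory of Example~\ref{ex:pts}, and write $\lambda C/S$ and $\lambda\Pi/S$ for the two frameworks over it. The translations of Cousineau and Dowek are
\begin{gather*}
|x|=x,\qquad|s|=\dot s,\qquad|M\,N|=|M|\,|N|,\qquad|\lambda x{:}A.M|=\lambda x{:}\|A\|.|M|,\\
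|\Pi x{:}A.B|=\dot\pi_r\,|A|\,(\lambda x{:}\|A\|.|B|),
\end{gather*}
where $r$ is the rule that forms the product. Up to conversion, $\|s\|=u_s$, and $\|A\|=\varepsilon_s|A|$ when $A$ has sort $s$. Thus each $\|A\|$ is small.

Following \cite{Assaf}, we map the terms of the framework to untyped terms of $\lambda S$. The map $\varphi$ preserves variables, applications, abstractions and products, sends $\Type$ to a fixed closed term, and satisfies
\begin{gather*}
\varphi(u_s)=\varphi(\dot s)=s,\qquad\varphi(\varepsilon_s)=\lambda\alpha{:}s.\alpha,\\
\varphi(\dot\pi_r)=\lambda\alpha{:}s_1.\,\lambda\beta{:}(\alpha\to s_2).\,\Pi x{:}\alpha.\,\beta\,x.
\end{gather*}
It commutes with substitution, and it sends the two sides of each equation, including \eqref{eq:eta}, to $\beta$-convertible terms. Hence it maps $\approx$ into $\equiv_\beta$. By induction, $\varphi|M|\equiv_\beta M$ and $\varphi\|A\|\equiv_\beta A$.

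For the terms and types that the object calculus derives, we also define a decoding $\dec\cdot$. It preserves variables and the constructions of \textsc{Prod}, \textsc{Abs} and \textsc{App}, and on operators it is
\[
\dec{u_s}=\dec{\dot s}=s,\qquad\dec{\varepsilon_s\,t}=\dec t,\qquad
\dec{\dot\pi_r\,t\,(\lambda y{:}A.t')}=\Pi y{:}\dec t.\dec{t'}.
\]
Clearly $\dec e\equiv_\beta\varphi(e)$. A well-formed context $\Theta$ of $\lambda S$ \emph{matches} $\Delta$ if it declares the same variables with types convertible to their types in $\varphi(\Delta)$.

\begin{lemma}\label{lem:decode}
Suppose that $\Theta$ matches $\Delta$.
\begin{enumerate}
\item If $\Delta\obj A\ty$ and $\val(A)=s\in\mathcal S$, then $\Theta\vdash_{\lambda S}\dec A:s$.
\item If $\Delta\obj t:A$, then $\Theta\vdash_{\lambda S}\dec t:A'$ for some $A'\equiv_\beta\varphi(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the derivation. The cases are given in the Appendix.
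\end{proof}

\begin{corollary}\label{cor:pts}
Let $\Gamma$ be a well-formed context of a functional pure type system $\lambda S$, and let $A$ be a sort or have a sort in $\Gamma$. If $\|\Gamma\|\vdash M:\|A\|$ in $\lambda C/S$, then $\Gamma\vdash_{\lambda S}M':A$ for some $M'\equiv_\beta\varphi(M)$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives $\Delta\obj t:A'$, and $\Gamma$ matches $\Delta$. By Lemma~\ref{lem:decode}, $\dec t$ has a type convertible to $A$. It has type $A$ by the retyping property recalled in the Appendix.
\end{proof}

Assaf's theorem is the case where the derivation lies in $\lambda\Pi/S$. The corollary also answers the question raised in the introduction.

\subsection{The calculus of inductive constructions}

Let $r(m,0)=0$, and $r(m,n)=\max(m,n)$ for $n>0$. We call \emph{cumulative system} any type system $\mathcal T$ with the following properties.
\begin{itemize}
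\item Its syntax extends that of the pure type system with sorts $\op S_0,\op S_1,\dots$, axioms $\op S_n:\op S_{n+1}$ and rules $(\op S_m,\op S_n,\op S_{r(m,n)})$.
\item Its conversion $\equiv_{\mathcal T}$ is a congruence on untyped terms that contains $\beta$ and is closed under substitution.
\item Its typing is closed under weakening, under the rules of that pure type system with conversion $\equiv_{\mathcal T}$, and under passing from $A:\op S_m$ to $A:\op S_n$ for $m\leq n$.
\end{itemize}
CIC with untyped conversion is such a system, with $\op S_0=\op{Prop}$. So are its extensions by axioms and rewrite rules, whether or not they normalize.

In the style of \cite{AssafThesis}, the hierarchy is represented with an internal type $L$ of levels:
\begin{gather*}
L:\Type,\qquad\op z:L,\qquad\op s:L\to L,\qquad\op{max},\op{rule}:L\to L\to L,\\
U:L\to\Type,\qquad\op{El}:\Pi i{:}L.\,U\,i\to\Type,\qquad\op{univ}:\Pi i{:}L.\,U(\op s\,i),\\
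\op{lift}:\Pi i,j{:}L.\,U\,i\to U(\op{max}\,i\,j),\\
\op{prod}:\Pi i,j{:}L.\,\Pi\alpha{:}U\,i.\,(\op{El}\,i\,\alpha\to U\,j)\to U(\op{rule}\,i\,j).
\end{gather*}
The equations are
\begin{gather*}
\op{max}\,\op z\,j=j,\qquad\op{max}\,(\op s\,i)\,\op z=\op s\,i,\qquad\op{max}\,(\op s\,i)\,(\op s\,j)=\op s\,(\op{max}\,i\,j),\\
\op{rule}\,i\,\op z=\op z,\qquad\op{rule}\,i\,(\op s\,j)=\op{max}\,i\,(\op s\,j),\\
\op{El}\,k\,(\op{univ}\,i)=U\,i,\qquad\op{El}\,k\,(\op{lift}\,i\,j\,\alpha)=\op{El}\,i\,\alpha,\\
\op{El}\,k\,(\op{prod}\,i\,j\,\alpha\,\beta)=\Pi x{:}\op{El}\,i\,\alpha.\,\op{El}\,j\,(\beta\,x).
\end{gather*}
This theory has a sorting with $V=\{\mathrm{lvl},\mathrm{tm}\}$, where $\val(L)=\mathrm{lvl}$, $\val(U)=\val(\op{El})=\mathrm{tm}$, and the only defined product is $\mathrm{tm}\cdot\mathrm{tm}=\mathrm{tm}$. It is second-order, each constant taking all the displayed arguments. The framework can quantify over levels and over functions on levels, which $\mathcal T$ need not be able to do.

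For each integer $N$ we define a map $\varphi_N$ into the untyped terms of $\mathcal T$. Scott numerals $\bar n$ and a fixed-point combinator give closed untyped terms $\mathit{Z},\mathit{S},\mathit{Max},\mathit{Rule}$ that satisfy the first five equations up to $\beta$. We annotate all their abstractions with $\op S_0$. A finite case distinction gives a term $\mathit{Sort}_N$ with $\mathit{Sort}_N\,\bar n\equiv_\beta\op S_n$ for $n\leq N$.

Put $\varphi_N(L)=\op S_0$. For each other constant, in the order of declaration, put $\varphi_N(h)=\lambda\vec x{:}\varphi_N(\vec F).\,b_h$, where
\begin{gather*}
b_{\op z}=\mathit Z,\qquad b_{\op s}=\mathit S\,i,\qquad b_{\op{max}}=\mathit{Max}\,i\,j,\qquad b_{\op{rule}}=\mathit{Rule}\,i\,j,\\
b_U=b_{\op{univ}}=\mathit{Sort}_N\,i,\qquad b_{\op{El}}=b_{\op{lift}}=\alpha,\qquad b_{\op{prod}}=\Pi x{:}\alpha.\,\beta\,x .
\end{gather*}
Here $\alpha$ is the argument of type $U\,i$, and $\beta$ is the last argument of $\op{prod}$. We extend $\varphi_N$ to all terms as we did for $\varphi$. It validates the equations above and the equations \eqref{eq:eta}.

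\begin{definition}
An \emph{encoding of $\mathcal T$} is an extension of this theory by:
\begin{itemize}
\item object constants $c$ with $\val(T_c)=\mathrm{tm}$, each given with a closed term $\varphi_N(c)$, independent of $N$, that has in $\mathcal T$ a type convertible to $\varphi_N(T_c)$ for all large $N$;
\item equations $l=r$ between objects, each satisfying $\varphi_N(l)\equiv_{\mathcal T}\varphi_N(r)$ for all large $N$.
\end{itemize}
The new constants are decomposed with $n=0$.
\end{definition}

The first clause covers inductive types, constructors and recursors at given levels. The second covers their computation rules, and all equations that merely move or merge lifts, such as $\op{lift}\,i\,i\,\alpha=\alpha$ and
\[
\op{prod}\,(\op{max}\,i\,k)\,j\,(\op{lift}\,i\,k\,\alpha)\,\beta
=\op{lift}\,(\op{rule}\,i\,j)\,(\op{rule}\,(\op{max}\,i\,k)\,j)\,(\op{prod}\,i\,j\,\alpha\,\beta).
\]
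These equations need not have a confluent orientation.

A framework type $A$ \emph{represents} a type $A_0$ of $\mathcal T$ if $\val(A)=\mathrm{tm}$ and $\varphi_N(A)\equiv_{\mathcal T}A_0$ for all large $N$. Contexts are represented declaration by declaration. Any translation that proceeds by inserting closed levels and lifts produces such representations.

\begin{theorem}
Take any encoding of a cumulative system $\mathcal T$. Suppose that $\Gamma$ represents a well-formed context $\Gamma_0$ of $\mathcal T$, and that $A$ represents a type $A_0$ having a sort in $\Gamma_0$. If $\Gamma\vdash M:A$ in the calculus of constructions modulo the encoding, then $A_0$ is inhabited in $\Gamma_0$ in $\mathcal T$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives a derivation $\mathcal D$ of $\Delta\obj t:A'$. All contexts in $\mathcal D$ declare only types of value $\mathrm{tm}$, since this holds for $\Delta$ and the rules add only such declarations. A term whose type has value $\mathrm{lvl}$ is therefore not introduced by \textsc{Var}, \textsc{Abs} or \textsc{App}. By induction, it is a closed expression $\ell$ in $\op z,\op s,\op{max},\op{rule}$. Such an expression has a numerical value $\#\ell$, and $\varphi_N(\ell)\equiv_\beta\overline{\#\ell}$.

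Choose $N$ larger than all these values. Choose it also large enough for $\Gamma$ and $A$, and for the finitely many constants and equations used in $\mathcal D$, in its side conditions, and in the conversions supplied by Theorem~\ref{thm:main}. Then $\varphi_N$ maps all these conversions into $\equiv_{\mathcal T}$. Decode the operators by
\begin{gather*}
\dec{U\,\ell}=\dec{\op{univ}\,\ell}=\op S_{\#\ell},\qquad
\dec{\op{El}\,\ell\,u}=\dec{\op{lift}\,\ell\,\ell'\,u}=\dec u,\\
\dec{\op{prod}\,\ell\,\ell'\,u\,(\lambda y{:}B.u')}=\Pi y{:}\dec u.\dec{u'},
\end{gather*}
and by $\dec c=\varphi_N(c)$ for the added constants. Then $\dec e\equiv_{\mathcal T}\varphi_N(e)$.

We prove by induction on $\mathcal D$ that, in every matching context of $\mathcal T$, a type $B$ of value $\mathrm{tm}$ decodes to a term of some sort $\op S_n$, and a term of type $B$ decodes to a term whose type is convertible to $\varphi_N(B)$. The rules \textsc{Var}, \textsc{Prod}, \textsc{Abs}, \textsc{App} and \textsc{Conv} are treated as in Lemma~\ref{lem:decode}. Here all products exist and all sorts have types, so the conversion rule suffices for retyping.

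For \textsc{Op}, the cases of $U$ and $\op{univ}$ follow from the axioms of $\mathcal T$. A premise of type convertible to $U\,\ell$ decodes to a term of type $\op S_{\#\ell}$. This settles $\op{El}$ directly, $\op{lift}$ by cumulativity, and $\op{prod}$ by the product rule. The added constants are well-typed by assumption.

Since $\Gamma_0$ matches $\Delta$, we obtain $\Gamma_0\vdash_{\mathcal T}\dec t:A_0$.
\end{proof}

\section{The size of proofs}\label{sec:size}

One may hope to translate proofs back efficiently when the logic has its own $\lambda$-abstraction, and so can express lemmas. This fails even for the framework without polymorphism.

Let $\lambda P$ be the pure type system with axiom $*:\square$ and rules $(*,*,*)$ and $(*,\square,\square)$. Write $2_0=1$ and $2_{n+1}=2^{2_n}$. The size of a term is its number of nodes, including annotations.

\begin{theorem}
There are a context $\Gamma$ of $\lambda P$, a constant $c$, and types $A_n$ of size $2^{O(n)}$ such that $\|A_n\|$ has an inhabitant of size $2^{O(n)}$ in $\|\Gamma\|$ in $\lambda\Pi/P$, while every inhabitant of $A_n$ in $\Gamma$ in $\lambda P$ has size at least $(2_n-c)/3$.
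\end{theorem}

The construction uses Orevkov's formulas, as presented in \cite{TS}, and the shortening of cuts that underlies the speed-up of G\"odel--Bernays set theory over ZF \cite{Pudlak}.

\begin{proof}
Let $\Gamma$ declare types $\mathit{nat},\mathit{ans}:*$, constructors $0:\mathit{nat}$ and $s:\mathit{nat}\to\mathit{nat}$, a ternary predicate $E$ and a binary predicate $T$ on $\mathit{nat}$, and four hypotheses of types
\[
\begin{array}{ll}
\Pi y.\,E\,y\,0\,(s\,y),\quad&\Pi y,x,z,w.\,E\,y\,x\,z\to E\,z\,x\,w\to E\,y\,(s\,x)\,w,\\
T\,0\,(s\,0),&\Pi k,x,z.\,T\,k\,x\to E\,0\,x\,z\to T\,(s\,k)\,z.
\end{array}
\]
These hypotheses are true when $E\,y\,x\,z$ means $y+2^x=z$ and $T\,k\,z$ means $z=2_k$.

Let $\tau_0=\mathit{nat}$, $\tau_{i+1}=\tau_i\to\tau_i$ and $d_i=\lambda f{:}\tau_{i+1}.\lambda x{:}\tau_i.\,f(f\,x)$. For $n\geq1$, the term $k_n=d_{n-1}\cdots d_0\,s\,0$ has size $2^{O(n)}$ and reduces to the numeral $2_n$. Put
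\[
A_n=(\Pi z{:}\mathit{nat}.\,T\,k_n\,z\to\mathit{ans})\to\mathit{ans}.
\]

\emph{Upper bound.} We leave the translation and $\varepsilon_*$ implicit. We write $\exists z.(B,C)$ for $(\Pi z.\,B\to C\to\mathit{ans})\to\mathit{ans}$. This quantifier can be eliminated whenever the goal ends in $\mathit{ans}$. Call $I:\mathit{nat}\to u_*$ \emph{inductive} if $I\,0$ and $\Pi x.\,I\,x\to I(s\,x)$ hold. Consider the framework type
\[
\Phi(k)=\Pi I{:}\mathit{nat}\to u_*.\ I\,0\to(\Pi x.\,I\,x\to I(s\,x))\to\exists z.(I\,z,\,T\,k\,z).
\]
Taking $z=s\,0$ gives a term $\mathit{base}:\Phi(0)$.

For the successor case, let $I$ be inductive, and use $\dot\pi$ to form the predicate
\[
J=\lambda x.\,\Pi y.\,I\,y\to\exists z.(I\,z,\,E\,y\,x\,z).
\]
The first hypothesis on $E$ gives $J\,0$. Using $J\,x$ twice, and then the second hypothesis, gives $J(s\,x)$. So $J$ is inductive. From $\Phi(k)$ applied to $J$ we get $x$ with $J\,x$ and $T\,k\,x$. Taking $y=0$ gives $z$ with $I\,z$ and $E\,0\,x\,z$, whence $T\,(s\,k)\,z$. This argument is a fixed term $\mathit{step}:\Pi k.\,\Phi(k)\to\Phi(s\,k)$.

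Now let $\Phi_0=\Phi$ and $\Phi_{i+1}(f)=\Pi x{:}\tau_i.\,\Phi_i(x)\to\Phi_i(f\,x)$. The term
\[
p_i=\lambda f{:}\tau_{i+1}.\,\lambda h{:}\Phi_{i+1}(f).\,\lambda x{:}\tau_i.\,\lambda g{:}\Phi_i(x).\,h\,(f\,x)\,(h\,x\,g)
\]
has type $\Phi_{i+2}(d_i)$ and size $2^{O(i)}$. Therefore
\[
p_{n-1}\,d_{n-2}\,p_{n-2}\cdots d_0\,p_0\,s\,\mathit{step}\,0\,\mathit{base}:\Phi(k_n).
\]
Instantiating $I$ with $\lambda x.\,\mathit{ans}\to\mathit{ans}$ yields an inhabitant of $\|A_n\|$ of size $2^{O(n)}$.

\emph{Lower bound.} Let $M$ inhabit $A_n$ in $\lambda P$ and have size $\ell$. The system $\lambda P$ is strongly normalizing \cite{HHP}. No variable of $\Gamma$ has a type ending in $\mathit{ans}$, so the normal form of $M$ is $\lambda h.\,h\,Z\,D$ with $Z:\mathit{nat}$ and $D:T\,k_n\,Z$.

In the context $\Gamma,h$, the normal terms of type $\mathit{nat}$ are the numerals. The normal proofs of instances of $E$ and $T$ are built from numerals and the four hypotheses, so these instances are true. Hence $Z$ is the numeral $2_m$, where $m=2_n$.

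Erasing the annotations of $M$ gives a term of size at most $\ell$. It is simply typable, by erasing dependencies from types \cite{HHP}. Its bound variables have types of height at most $\ell$, so its subterms have types of height at most $2\ell+c$, where $c$ depends only on $\Gamma$.

A complete development of the redexes whose function types have maximal height lowers that maximum, and at most exponentiates the size \cite{TS}. Since $\ell\leq2_\ell$, the erased normal form has size at most $2_{3\ell+c}$. It contains $Z$, so $3\ell+c\geq2_n$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Shallow embeddings are conservative for a reason common to all second-order theories. The framework can compute with the terms of the logic, even impredicatively, but it can only build them with the operators of the logic. Termination and confluence remain relevant to the decidability of type checking. They are not needed to trust a derivation.

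Several questions remain open. Our interpretation is defined by induction on skeletons, so it does not cover frameworks with their own hierarchy of universes. Encodings of CIC with explicit casts for product covariance, or with universe-polymorphic constants, would need their own decoding, and we have not treated them. Finally, the lower bound is proved only for $\lambda P$. We expect a similar speed-up for higher-order logic and for the calculus of constructions.

\appendix
\section*{Appendix: proof details}

\begin{proof}[Proof of Lemma~\ref{lem:fund}]
We argue for all $\Delta$ and $\rho$ at once. There is nothing to prove for judgments whose type is $\Kind$.

A derivation of $\Gamma\vdash\Pi v{:}T.U:s$ ends with \textsc{Product} followed by conversions. It therefore contains shorter derivations for $T$ and for $U$. When $T$ and $U$ are types, the induction hypothesis for these two derivations gives the assumptions of Lemma~\ref{lem:prod}, for every $\Delta$ and $\rho$ with $\Delta\models\rho:\Gamma$. We may thus apply that lemma to any such product that is typed in the conclusion or in a subderivation.

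\begin{itemize}
\item \textsc{Variable}. This is the assumption on $\rho$.

\item \textsc{Conversion}. Use the induction hypothesis and Lemma~\ref{lem:conv}.

\item \textsc{Product}. For $\Pi x{:}A.B$, use Lemma~\ref{lem:prod}(1). An instance of $\Pi X{:}K.B$ is not small, so it is admissible.

\item \textsc{Abstraction}. Consider an object $\lambda x{:}A.M$ of type $\Pi x{:}A.B$. If $\Delta'\geq\Delta$ and $(\Delta',N)\in\sem A_\rho$, then $\Delta'\models(\rho,x:=N):(\Gamma,x:A)$. By the induction hypothesis and closure under $\beta$,
\[
(\Delta',(\lambda x{:}A.M)\rho\;N)\in\sem B_{\rho,x:=N}.
\]
Lemma~\ref{lem:prod}(3) applies. For the three other forms of abstraction, the same reasoning gives exactly the defining condition of the interpretation of the product.

\item \textsc{Application}. For an object applied to an object, use the induction hypotheses and Lemma~\ref{lem:prod}(2). For the three other forms, use the defining condition with $\Delta'=\Delta$. In all cases Lemma~\ref{lem:subst} identifies the resulting interpretation with that of the type in the conclusion.

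\item \textsc{Constant}. Let $h$ have the decomposition \eqref{eq:dec}. The premise $\vdash T_h:s$ contains derivations for all the components and intermediate products of \eqref{eq:dec}, so the induction hypothesis applies to them.

We first treat a full application. Suppose that $\Delta\models\sigma:(\vec x:\vec F)$, and let $u_i=x_i\sigma$. Fix $i$, choose $\vec y$ fresh, and let $\sigma$ be the identity on $\vec y$. The types $P_{ij}\sigma$ and $P_i\sigma$ are small.

For $j=1,\dots,m_i$ in turn, the induction hypothesis shows that $P_{ij}\sigma$ is admissible in $\Delta,y_1:A_{i1},\dots,y_{j-1}:A_{i,j-1}$. This gives a type $A_{ij}\approx P_{ij}\sigma$ of the object calculus. We add $y_j:A_{ij}$ to the context, and $y_j$ then belongs to $\sem{P_{ij}}_\sigma$ by \eqref{eq:key}. Call the final context $\Delta_i$.

Applying Lemma~\ref{lem:prod}(2) $m_i$ times gives $(\Delta_i,u_i\,\vec y)\in\sem{P_i}_\sigma=G_{P_i\sigma}$. Hence $\Delta_i\obj t_i:B_i$ with $t_i\approx u_i\,\vec y$ and $B_i\approx P_i\sigma$.

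Let $v_i=\lambda\vec y{:}\vec A_i.\,t_i$ and $\theta=[\vec v/\vec x]$. Then $v_i\approx x_i^\eta\sigma$, so $h\,\vec u\approx h\,\vec v$ by \eqref{eq:eta}. Moreover $v_i\,\vec w\approx u_i\,\vec w$ for any $m_i$ objects $\vec w$. Since each occurrence of $x_i$ has at least $m_i$ arguments, an induction on $P$ gives $P\sigma\approx P\theta$ for each $P$ among $P_{ij}$, $P_i$ and $Q$. The premises of \textsc{Op} on the arguments therefore hold.

If $h$ is a family constant, then $\Delta\obj h\,\vec v\ty$, so $h\,\vec u$ is admissible in $\Delta$. As this holds for all $\Delta$ and $\sigma$, unfolding the interpretation of the kind $T_h$ gives the result.

If $h$ is an object constant, then $Q\sigma$ is small, and it is admissible by the induction hypothesis. Rule \textsc{Op} gives $(\Delta,h\,\vec u)\in G_{Q\sigma}=\sem Q_\sigma$. We now show, by downward induction on $i$, that
\[
(\Delta,h\,u_1\cdots u_i)\in\sem{\Pi x_{i+1}{:}F_{i+1}\cdots\Pi x_n{:}F_n.\,Q}_\sigma
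\]
whenever $\Delta\models\sigma:(x_1:F_1,\dots,x_i:F_i)$ and $u_j=x_j\sigma$. The case $i=n$ has just been proved. For $i<n$, equation \eqref{eq:eta} shows that $h\,u_1\cdots u_i$ is $\approx$-convertible to an abstraction with domain $F_{i+1}\sigma$, so Lemma~\ref{lem:prod}(3) applies. The case $i=0$ is the result, since $T_h$ is closed.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
Pure type systems have the following \emph{retyping} property. If $\Theta\vdash e:B'$ and $B'\equiv_\beta B$, where $B$ is a sort or has a sort, then $\Theta\vdash e:B$. When $B$ has a sort, this is the conversion rule. When $B$ is a sort, either $B'=B$, or $B'$ has a sort and reduces to $B$, in which case $B$ has a sort by subject reduction.

\begin{itemize}
\item \textsc{Var} holds because $\Theta$ matches $\Delta$. \textsc{Conv} holds because $\varphi$ maps $\approx$ into $\equiv_\beta$.

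\item \textsc{Prod}. The value of $\Pi x{:}A.B$ is not $\bot$. Hence $\val(A)=s_1$ and $\val(B)=s_2$ for some $(s_1,s_2,s_3)\in\mathcal R$, and the product has value $s_3$. By the induction hypothesis, $\dec A:s_1$. Then $\Theta,x:\dec A$ matches $\Delta,x:A$, so $\dec B:s_2$ in that context. Thus $\Pi x{:}\dec A.\dec B:s_3$.

\item \textsc{Abs}. The first premise is derived by \textsc{Prod}, so $\dec A$, $\dec B$ and their product have sorts. By the induction hypothesis and retyping, $\Theta,x:\dec A\vdash\dec t:\dec B$. We apply the abstraction rule.

\item \textsc{App}. In the same way, $\dec t:\Pi x{:}\dec A.\dec B$ and $\dec u:\dec A$. So $\dec t\,\dec u$ has type $\dec B[\dec u/x]$, which is convertible to $\varphi(B[u/x])$.

\item \textsc{Op}. The cases of $u_s$ and $\dot s$ are axioms of $\lambda S$. For $\varepsilon_s\,t$, the induction hypothesis and retyping give $\dec t:s$.

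For $\dot\pi_r\,t\,(\lambda y{:}A.t')$, they give $\dec t:s_1$. Since $A\approx\varepsilon_{s_1}t$, the context $\Theta,y:\dec t$ matches $\Delta,y:A$, and $\dec{t'}:s_2$ in that context. Hence $\Pi y{:}\dec t.\dec{t'}$ has type $s_3=\varphi(u_{s_3})$.\qedhere
\end{itemize}
\end{proof}

\end{document}
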